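\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\T}{\top}
\newcommand{\F}{\mathrm F}
\newcommand{\tO}{\widetilde O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\bE}{\mathbf E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\argmax}{argmax}

\title{\bf A Short Proof of Consistency and Asymptotic Normality for Marginal
Maximum Likelihood in High-Dimensional Latent Variable Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
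\maketitle

\begin{abstract}
Cui and Xu (2026) proved that the marginal maximum likelihood estimator in a
nonlinear latent variable model is consistent and asymptotically normal when
the numbers of subjects and items diverge together. We give a short,
self-contained proof of their two theorems. One parameter-expanded EM step,
started at the constrained estimator, lands inside the feasible set and close
to the truth in every coordinate. The step cannot lower the likelihood, so it
must return the estimator itself, up to rotation. This gives entrywise
consistency and the likelihood equations at once. A quadratic inequality then
yields a linear expansion that is uniform over items and subjects. The proof
never uses the Hessian of the marginal likelihood, and it gives sharper
consistency rates under the same assumptions.
\end{abstract}

\noindent{\it Keywords:} marginal likelihood; parameter expansion; entrywise
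consistency; asymptotic normality.

\section{Introduction}

A latent variable model explains the dependence among $q$ observed items
through a fixed number $K$ of unobserved variables. Subjects $i=1,\dots,n$ have
independent latent vectors $U_i\in\R^K$, and given these vectors,
\begin{equation}\label{model}
 X_{ij}\sim p_j(\,\cdot\mid\beta_j+\gamma_j^\T U_i)
 \quad\text{independently over $i$ and }j=1,\dots,q .
\end{equation}
Gaussian factor analysis, logistic item response models and Poisson models for
species counts all have this form. The item parameters are usually fitted by
integrating $U_i$ against a Gaussian working prior and maximizing the result,
often with the EM algorithm \citep{dlr,ba}.

Most of the theory for diverging $n$ and $q$ concerns estimators that treat the
$U_i$ as parameters \citep{bai,cfw,wang,cx25,hg}. For the marginal estimator in
model \eqref{model}, consistency and asymptotic normality were established by
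\citet{cx}, whom we call CX. They also proved that the plug-in posterior of
$U_i$ is asymptotically Gaussian. That question goes back to \citet{holland},
and \citet{cs} had treated it for known item parameters. We know of no other
proof of the theorems of CX.

There are two obstacles. First, the estimator is defined under constraints, and
consistency on average does not show that every constraint is slack. The
likelihood equations therefore need a proof. Second, the Hessian of the
marginal likelihood is dense and nearly singular. CX overcome these obstacles
with Laplace expansions of the score and the Hessian, a spectral analysis of a
Schur complement, two nested auxiliary estimators, and a blockwise inversion of
an augmented Hessian of dimension $q(K+1)+nK$.

\subsection{Our Contributions}

We prove Theorems 1 and 2 of CX at full strength without those constructions.

The main new step is to use the parameter-expanded EM algorithm of \citet{lrw}
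as a proof device. We standardize the latent coordinates under the fitted
posteriors and then refit each item separately. Each refit is a concave problem
in $K+1$ variables, so its solution is easy to locate. Jensen's inequality
shows that the refitted parameter is a rotation of the original estimator. The
only information needed about a posterior is that it is concentrated near its
mode, together with one integration by parts. Finally, we subtract the expected
leading terms from the linearized likelihood equations and bound what remains
by one quadratic inequality. Only matrices of fixed size are inverted.

Several ingredients are borrowed. The initial mean-square bound is the usual
low-rank argument, as in \citet{cfw} and CX. Row-wise regressions were used by
\citet{cl} to turn a mean-square consistent estimator into a new, entrywise
consistent one; here the refit turns out to be the estimator we started from.
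Locating the maximizer of a concave function from its local behaviour follows
\citet{hp}. Our posterior approximation is a weak form of the expansions of
\citet{tk}, obtained by integration by parts in the manner of \citet{stein}.
From CX we take the canonical centering, the role of approximately standardized
modes, and the idea of expanding the item and subject scores together. We use
none of their lemmas. Beyond textbook facts, we quote only Bernstein's
inequality and a bound on the norm of a random matrix.

Section~\ref{sec:setup} gives the setting and three preliminary lemmas,
Section~\ref{sec:main} the results, and Section~\ref{sec:overview} the two
steps on which they rest. Section~\ref{sec:disc} concludes. The appendices
contain all proofs.

\medskip\noindent{\bf Notation.}
We write $\|\cdot\|$ for Euclidean and spectral norms, $\|\cdot\|_\F$ for the
Frobenius norm, and $\sigma_k$ for the $k$th largest singular value. Put
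\[
 m=n\wedge q,\qquad \Lambda=\exp(\sqrt{\log n}),\qquad z(u)=(1,u^\T)^\T .
\]
The letter $C$ denotes a constant that may change from line to line. We write
$x=\tO(y)$ if $\|x\|\le\Lambda^Cy$ for all large $n$, uniformly in $i$, $j$ and
any other free variable. This notation absorbs constants, powers of $\log n$,
and factors $\exp(C\sqrt{\log n})$. Under Assumption~\ref{a4} below,
$\tO(m^{-a})\to0$ for every $a>0$.

\section{Marginal Maximum Likelihood Estimation}\label{sec:setup}

Let $\theta_j=(\beta_j,\gamma_j^\T)^\T$, and let $\Theta=(\beta,\Gamma)$ be the
matrix with rows $\theta_j^\T$. Put $\ell_{ij}(\eta)=\log p_j(X_{ij}\mid\eta)$
and $\ell_i(u;\theta)=\sum_j\ell_{ij}(\theta_j^\T z(u))$. With $\pi$ the
standard Gaussian density on $\R^K$, define
\[
 \cI_i(\theta)=\int e^{\ell_i(u;\theta)}\pi(u)\,du,\qquad
 \cL(\theta)=-\sum_{i=1}^n\log\cI_i(\theta),\qquad
 u_i^\star(\theta)=\argmax_u\ell_i(u;\theta).
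\]
The posterior $\Pi_i$ at $\theta$ has density
$e^{\ell_i(u;\theta)}\pi(u)/\cI_i(\theta)$. The estimator $\hat\theta$ is any
minimizer of $\cL$ over
\[
 \Xi=\Big\{\theta:\ \|\theta\|_\infty\le C_\theta,\quad
 \sigma_{K+1}(\Theta)\ge c_\theta\sqrt q,\quad
 \max_i\|u_i^\star(\theta)\|\le C_u\sqrt{\log n}\Big\}.
\]
Denote the true parameter by $\theta^*$, the realized value of $U_i$ by
$u_i^*$, and the true predictor by $\eta_{ij}^*=\theta_j^{*\T}z(u_i^*)$. The
following assumptions are in force throughout. They are those of CX, except
that we do not need their bound on the fourth derivative.

\begin{assumption}\label{a1}
The $U_i$ are i.i.d., with mean zero, identity covariance and bounded
sub-Gaussian norm.
\end{assumption}

\begin{assumption}\label{a2}
We have $\|\theta^*\|_\infty\le M_\theta$, and
$q^{-1}\sum_j\theta_j^*\theta_j^{*\T}$ converges to a positive definite matrix
$\Sigma_\theta^*$.
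\end{assumption}

\begin{assumption}\label{a3}
There are positive constants $c_0,C_0,b_L,b_U$ such that, for every $\eta$ and
every value of $X_{ij}$,
\[
 -\ell_{ij}''(\eta)\ge c_0e^{-b_L|\eta|},\qquad
 |\ell_{ij}''(\eta)|\vee|\ell_{ij}'''(\eta)|\le C_0e^{b_U|\eta|}.
\]
Given the $U_i$, the score $\ell_{ij}'(\eta_{ij}^*)$ has mean zero and
sub-exponential norm at most $C_0e^{b_U|\eta_{ij}^*|/2}$.
\end{assumption}

\begin{assumption}\label{a4}
We have $n^c\le q\le n^C$ for some constants $c,C>0$.
\end{assumption}

Fix $C_1$ such that $\max_i\|U_i\|\le C_1\sqrt{\log n}$ with probability
tending to one. As in Remark~1 of CX, the constants defining $\Xi$ satisfy
\begin{equation}\label{slack}
 C_\theta>M_\theta,\qquad 0<c_\theta<\lambda_{\min}(\Sigma_\theta^*)^{1/2},
 \qquad C_u>C_1 .
\end{equation}

Let $\bar\mu$ and $\bar\Sigma$ be the empirical mean and covariance of the
$u_i^*$, with divisor $n$. The \emph{canonical representation} is
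\[
 u_i^0=\bar\Sigma^{-1/2}(u_i^*-\bar\mu),\qquad
 \gamma_j^0=\bar\Sigma^{1/2}\gamma_j^*,\qquad
 \beta_j^0=\beta_j^*+\gamma_j^{*\T}\bar\mu .
\]
With $z_i=z(u_i^0)$, it satisfies $\eta_{ij}^*=z_i^\T\theta_j^0$ and
$n^{-1}\sum_iz_iz_i^\T=I$.

Let $\cG$ be the set of latent configurations with
$\max_i\|u_i^*\|\le C_1\sqrt{\log n}$ and
$\|\bar\mu\|+\|\bar\Sigma-I\|\le n^{-1/2}\log n$. Its probability tends to one.
\emph{We condition on a configuration in $\cG$.} Thus $\Pb$ and $\E$ refer to
the responses, and all bounds and limits are uniform over $\cG$. On $\cG$, both
$\theta_j^0-\theta_j^*$ and $u_i^0-u_i^*$ are $\tO(n^{-1/2})$, and the
eigenvalues of $\Sigma=q^{-1}\Gamma^{0\T}\Gamma^0$ are bounded away from zero
and infinity.

Write $e_{ij}=\ell_{ij}'(\eta_{ij}^*)$, $w_{ij}=-\ell_{ij}''(\eta_{ij}^*)$ and
$\bE=(e_{ij})_{n\times q}$. Define
\begin{align*}
 s_j&=\frac1n\sum_ie_{ij}z_i,&
 H_j&=\frac1n\sum_iw_{ij}z_iz_i^\T,&
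 \bar H_j&=\E H_j,&
 \xi_j&=\bar H_j^{-1}s_j,\\
 t_i&=\frac1q\sum_je_{ij}\gamma_j^0,&
 G_i&=\frac1q\sum_jw_{ij}\gamma_j^0\gamma_j^{0\T},&
 \bar G_i&=\E G_i,&
 \zeta_i&=\bar G_i^{-1}t_i .
\end{align*}
These four matrices and their inverses are $\tO(1)$ by Assumption~\ref{a3}. The
vector $\xi_j$ is the first-order error in estimating $\theta_j^0$ when the
latent variables are known, and $\zeta_i$ is its counterpart for $u_i^0$. Let
$J$ be the $(K+1)\times K$ matrix with $Ju=(0,u^\T)^\T$, and put
$Y_{ij}=e_{ij}J-w_{ij}z_i\gamma_j^{0\T}$.

\medskip\noindent{\bf Noise.}
The first lemma collects the concentration bounds that we need.

\begin{lemma}\label{noise}
There is an event $\cE$ with $\Pb(\cE)\to1$ on which the following hold.
\begin{enumerate}
\item[(i)] $e_{ij}=\tO(1)$ and $\|\bE\|=\tO(\sqrt{n+q})$.
\item[(ii)] $s_j$ and $H_j-\bar H_j$ are $\tO(n^{-1/2})$, while $t_i$ and
$G_i-\bar G_i$ are $\tO(q^{-1/2})$.
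\item[(iii)] The averages $n^{-1}\sum_iz_i\zeta_i^\T$,
$q^{-1}\sum_j\gamma_j^0\xi_j^\T$, $n^{-1}\sum_iY_{ij}\zeta_i$ and
$q^{-1}\sum_jY_{ij}^\T\xi_j$ are all $\tO(1/m)$.
\end{enumerate}
\end{lemma}

Integrating the bound on $\ell_{ij}''$ from $\eta_{ij}^*$ and using (i), we
have on $\cE$
\begin{equation}\label{env}
 \ell_{ij}^{(k)}(\eta)=\tO(e^{b_U|\eta|}),\qquad k=1,2,3 .
\end{equation}

\medskip\noindent{\bf Localization.}
A parameter that is close to $\theta^0$ in every coordinate is feasible.

\begin{lemma}\label{local}
On $\cE$, if $\max_j\|\theta_j-\theta_j^0\|=\tO(m^{-1/2})$, then $\theta\in\Xi$
and $u_i^\star(\theta)-u_i^0=\tO(m^{-1/2})$.
\end{lemma}

\noindent{\bf Posterior concentration.}
A posterior expectation can be replaced by the value at the mode.

\begin{lemma}\label{post}
On $\cE$, the following hold uniformly over $\theta\in\Xi$, with
$u_i^\star=u_i^\star(\theta)$ and any fixed $a\ge0$.
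\begin{enumerate}
\item[(i)] $0\le\ell_i(u_i^\star;\theta)-\log\cI_i(\theta)\le C\log n$.
\item[(ii)] Outside a ball $\cB_i$ with center $u_i^\star$ and radius
$\tO(q^{-1/2})$, the density of $\Pi_i$ is at most $\pi/q$. Consequently,
$\E_{\Pi_i}e^{a\|u\|}=\tO(1)$ and
$\E_{\Pi_i}[e^{a\|u\|}\|u-u_i^\star\|^2]=\tO(1/q)$.
\item[(iii)] If the first two derivatives of $f$ are $\tO(e^{a\|u\|})$, then
$\E_{\Pi_i}f=f(u_i^\star)+\tO(1/q)$.
\end{enumerate}
\end{lemma}

\section{Main Results}\label{sec:main}

\subsection{Estimation and Inference for Model Parameters}

Applying one orthogonal matrix to all the $\gamma_j$ does not change $\cL$. Let
$\hat Q^*$ and $\hat Q^0$ be orthogonal matrices minimizing
$\|\hat\Gamma Q^\T-\Gamma^*\|_\F$ and $\|\hat\Gamma Q^\T-\Gamma^0\|_\F$,
respectively. Write
\[
 \hat\gamma_j^Q=\hat Q^0\hat\gamma_j,\qquad
 \hat\theta_j^Q=(\hat\beta_j,\hat\gamma_j^{Q\T})^\T,\qquad
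 \hat u_i^\star=u_i^\star(\hat\theta^Q)=\hat Q^0u_i^\star(\hat\theta).
\]
We express the rates in the notation of CX. Take any constant $C_\eta$ with
$|\eta_{ij}^*|\le C_\eta\sqrt{\log n}$ on $\cG$ and any $c\in(0,1/2)$, and put
\[
 B_n=1\vee C_0\Lambda^{b_UC_\eta},\quad
 b_n=1\wedge c_0\Lambda^{-b_LC_\eta},\quad
 \kappa_n=\frac{\sqrt{B_n}}{b_n},\quad
 \varepsilon_{nq}=\exp\{\log^{1/2+c}(n\vee q)\}.
\]
Note that $\Lambda^C=o(\varepsilon_{nq})$ for every $C$.

\begin{theorem}[Consistency]\label{thm1}
Under the joint law of the latent variables and the responses,
\begin{align*}
 \Big\{\frac1q\sum_j\big(\|\hat Q^*\hat\gamma_j-\gamma_j^*\|^2
  +|\hat\beta_j-\beta_j^*|^2\big)\Big\}^{1/2}
 &=O_p\Big(\frac{\kappa_n}{\sqrt n}+\frac{\varepsilon_{nq}}q\Big),\\
 \max_j\big(\|\hat Q^*\hat\gamma_j-\gamma_j^*\|+|\hat\beta_j-\beta_j^*|\big)
 &=O_p\Big(\kappa_n\sqrt{\frac{\log q}n}+\frac{\varepsilon_{nq}}q\Big).
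\end{align*}
\end{theorem}

The corresponding rates in Theorem~1 of CX are
\[
 \frac{\kappa_n^2r_{nq}}{\sqrt n}+\frac{\kappa_n}{\sqrt q}
 \qquad\text{and}\qquad
 \frac{r_{nq}}{\sqrt n}\Big(\frac{\sqrt{\log q}}{b_n}+\frac{B_n^2}{b_n^3}\Big)
 +\frac{\kappa_n}{\sqrt q},
\]
where $r_{nq}=\sqrt{B_n}+B_n\kappa_n/\sqrt q+B_n\varepsilon_{nq}\sqrt{n\log n}/q$.
Since $b_n\le1\le B_n$ and $r_{nq}/\sqrt n\ge\sqrt{B_n/n}+\varepsilon_{nq}/q$,
our bounds imply theirs. They also remove the term $\kappa_n/\sqrt q$.

For the limit law, define
\[
 V_j=\frac1n\sum_ie_{ij}^2z_iz_i^\T,\qquad \Phi_j^*=\frac1nH_j^{-1}V_jH_j^{-1}.
\]
Let $\hat\Phi_j$ be the same expression with $u_i^0$ replaced by
$\hat u_i^\star$ and $\eta_{ij}^*$ by
$\hat\eta_{ij}=z(\hat u_i^\star)^\T\hat\theta_j^Q$.

\begin{theorem}[Asymptotic Distribution]\label{thm2}
Suppose $\sqrt n\,\varepsilon_{nq}/q\to0$. For each $j$, conditionally on the
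latent variables,
\[
 (\Phi_j^*)^{-1/2}(\hat\theta_j^Q-\theta_j^0)\overset d\to N(0,I_{K+1}).
\]
Moreover, $(\Phi_j^*)^{-1/2}\hat\Phi_j(\Phi_j^*)^{-1/2}\overset p\to I$, and
the same limit law holds with $\hat\Phi_j$ in place of $\Phi_j^*$.
\end{theorem}

Theorem~2 of CX assumes $\sqrt{n\log n}\,\tau_{nq}\to0$, where
$\tau_{nq}=\kappa_n^3B_n^2(\kappa_n^6B_nr_{nq}^2/n+\varepsilon_{nq}/q)$. As
$\tau_{nq}\ge\varepsilon_{nq}/q$, their condition implies ours.

\subsection{Latent Variable Recovery}

The same argument covers the latent variables. Let $\hat p_i$ be the posterior
density at $\hat\theta^Q$ and $\hat u_i$ its maximizer. Put
\[
 \Psi_i^*=\frac1qG_i^{-1}
 \Big(\frac1q\sum_je_{ij}^2\gamma_j^0\gamma_j^{0\T}\Big)G_i^{-1},
\]
and obtain $\hat\Psi_i$ by substituting $\hat\eta_{ij}$ and $\hat\gamma_j^Q$
for $\eta_{ij}^*$ and $\gamma_j^0$.

\begin{corollary}[Point Estimator]\label{cor1}
There is a constant $C_*$, not depending on $C_\eta$, with the following
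property. If $\Lambda^{C_*}\sqrt q/n\to0$, then for each $i$, conditionally on
the latent variables,
$(\Psi_i^*)^{-1/2}(\hat u_i-u_i^0)\overset d\to N(0,I_K)$. Moreover,
$(\Psi_i^*)^{-1/2}\hat\Psi_i(\Psi_i^*)^{-1/2}\overset p\to I$, and the limit law
is unchanged if $\hat\Psi_i$ replaces $\Psi_i^*$ or $\hat u_i^\star$ replaces
$\hat u_i$.
\end{corollary}

Corollary~1 of CX assumes $\sqrt{q\log n}\,\tau_{nq}\to0$, which gives
$B_n\sqrt q/n\to0$. This implies our condition once $C_\eta\ge C_*/b_U$. CX
also enlarge $C_\eta$ when needed, in the proof of their Laplace approximation.
For smaller $C_\eta$, our condition may be stronger by a power of $\Lambda$.
Theorems~\ref{thm1} and~\ref{thm2} place no such restriction on $C_\eta$.

\begin{corollary}[Posterior Normality]\label{cor2}
For each $i$, the $L^1$ distance between $\hat p_i$ and the density of
$N(\hat u_i^\star,(qG_i)^{-1})$ tends to zero in probability.
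\end{corollary}

\section{Overview of Proof Techniques}\label{sec:overview}

\subsection{The First-Order Condition}

A comparison of likelihood values shows that the fitted predictors are close to
the true ones in mean square. The fitted posteriors therefore approximate the
$u_i^0$ after an affine change of coordinates, and we can choose this change to
standardize their mixture exactly. We then refit each item against the
transformed posteriors. The design of each refit is accurate on average over
$i$, which is enough to make the solution accurate for \emph{every} $j$. By
Lemma~\ref{local}, the refitted parameter is feasible. Its likelihood is
strictly larger than that of $\hat\theta$ unless it is a rotation of
$\hat\theta$. This gives the following result.

\begin{lemma}[First-Order Condition]\label{foc}
On $\cE$, we have $\max_j\|\hat\theta_j^Q-\theta_j^0\|=\tO(m^{-1/2})$. With
$z=z(u)$, the posteriors $\Pi_i$ at $\hat\theta^Q$ satisfy
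\begin{equation}\label{eq:foc}
 \frac1n\sum_i\E_{\Pi_i}\big[\ell_{ij}'(z^\T\hat\theta_j^Q)\,z\big]=0
 \quad\text{for all }j,\qquad
 \frac1n\sum_i\E_{\Pi_i}[zz^\T]=I .
\end{equation}
\end{lemma}

\subsection{Consistency and Asymptotic Normality}

By Lemma~\ref{post}, the posteriors in \eqref{eq:foc} can be replaced by point
masses at the modes, at a cost of $\tO(1/q)$. The errors are already uniformly
$\tO(m^{-1/2})$, so linearizing costs only $\tO(1/m)$. The pair $(\xi,\zeta)$
solves the resulting linear system to the same accuracy. The quadratic form of
this system is positive except along affine changes of the latent coordinates.
Those directions are controlled by the second identity in \eqref{eq:foc} and by
the choice of $\hat Q^0$. We obtain an expansion from which all the results of
Section~\ref{sec:main} follow.

\begin{proposition}[Uniform Expansion]\label{expand}
On $\cE$,
\[
 \max_j\|\hat\theta_j^Q-\theta_j^0-\xi_j\|
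 +\max_i\|\hat u_i^\star-u_i^0-\zeta_i\|=\tO(1/m).
\]
\end{proposition}

\section{Discussion}\label{sec:disc}

The Gaussian form of the working prior matters in the expansion step, where
standardizing the latent coordinates gains an explicit nonnegative amount of
log-likelihood. Correct specification of $p_j$ is used only to bound
$\E e_{ij}^2$ from below in the central limit theorems, so
Proposition~\ref{expand} holds for any conditionally independent responses
satisfying Assumption~\ref{a3}. We have not reproved the description of the
Hessian spectrum in CX, which our argument does not need, or their
supplementary results for loading matrices with prescribed zeros.

\appendix

\section{Standard Tools}

We quote two inequalities.

\medskip\noindent{\bf (T1)} \citep[Theorem 2.8.2]{versh}. Let $y_k$ be
independent and centered, with sub-exponential norms at most $\sigma$. For
fixed weights $a_k$ and $x>0$, with probability at least $1-2e^{-x}$,
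\[
 \Big|\sum_ka_ky_k\Big|\le C\sigma\big(\|a\|\sqrt x+\|a\|_\infty x\big).
\]

\noindent{\bf (T2)} \citep[Theorem 2]{latala}. A matrix $(y_{ij})$ with
independent centered entries satisfies
\[
 \E\|(y_{ij})\|\le C\Big\{\max_i\Big(\sum_j\E y_{ij}^2\Big)^{1/2}
 +\max_j\Big(\sum_i\E y_{ij}^2\Big)^{1/2}
 +\Big(\sum_{i,j}\E y_{ij}^4\Big)^{1/4}\Big\}.
\]
We also use three elementary facts.

\medskip\noindent{\bf (T3)} \emph{Let $f$ be concave, with
$-\nabla^2f\succeq\lambda I$ on the unit ball about $x_0$ and
$\|\nabla f(x_0)\|<\lambda/2$. Then $f$ has a unique maximizer, at distance at
most $2\|\nabla f(x_0)\|/\lambda$ from $x_0$.}

Indeed, $f(x)-f(x_0)\le\|\nabla f(x_0)\|h-\lambda h^2/2$ when
$h=\|x-x_0\|\le1$. So $f(x)<f(x_0)$ for $2\|\nabla f(x_0)\|/\lambda<h\le1$, and
by concavity for all larger $h$. Strict concavity on the ball gives uniqueness.

\medskip\noindent{\bf (T4)} \emph{Let $A,B\in\R^{q\times K}$, and let $Q$
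minimize $\|AQ^\T-B\|_\F$ over orthogonal matrices. Then $B^\T AQ^\T$ is
symmetric and $\sigma_K(B)\|Q-I\|_\F\le2\|A-B\|_\F$.}

For symmetry, differentiate $\tr(B^\T AQ^\T e^{hX})$ at $h=0$ for
skew-symmetric $X$. For the bound, use
$\|B(Q^\T-I)\|_\F\le\|(B-A)Q^\T\|_\F+\|AQ^\T-B\|_\F\le2\|A-B\|_\F$.

\medskip\noindent{\bf (T5)} \emph{If $A\succeq0$ and $B\succ0$, then
$\|AX+XB\|_\F\ge\lambda_{\min}(B)\|X\|_\F$ for all $X$. In particular,
$\lambda_{\min}(B)\|A-B\|_\F\le\|A^2-B^2\|_\F$.}

Take the trace inner product of $AX+XB$ with $X$, and then set $X=A-B$.

\section{Proofs of the Lemmas}

\subsection{Proof of Lemma~\ref{noise}}

Take $x=\log^2n$ in (T1). An average of $k$ independent centered variables with
sub-exponential norms $\tO(1)$ is then $\tO(k^{-1/2})$, except with probability
$2e^{-\log^2n}$. A union bound over polynomially many averages gives
$e_{ij}=\tO(1)$ and part (ii). It also gives the first two bounds in (iii),
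which concern averages of $nq$ independent centered terms, because
$(nq)^{-1/2}\le1/m$. By (T2), $\E\|\bE\|=\tO(\sqrt{n+q})$, and Markov's
inequality completes (i) at the cost of a factor $\Lambda$.

For the third average in (iii), write
\[
 \frac1n\sum_iY_{ij}\zeta_i
 =\frac1{nq}\sum_i\sum_{k=1}^qe_{ik}\,Y_{ij}\bar G_i^{-1}\gamma_k^0 .
\]
Condition on the $j$th column of the data, on the event that
$\max_i|e_{ij}|=\tO(1)$. The matrices $Y_{ij}$ are then fixed and $\tO(1)$. The
terms with $k\ne j$ are independent and centered, so they contribute
$\tO((nq)^{-1/2})$ by (T1). The terms with $k=j$ contribute $\tO(1/q)$. Take a
union bound over $j$. The fourth average is handled in the same way, by
conditioning on the $i$th row. \qed

\subsection{Proof of Lemma~\ref{local}}

Since $\theta_j-\theta_j^*=\tO(m^{-1/2})$, the first two constraints of $\Xi$
hold by \eqref{slack} and Weyl's inequality. Hence
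$\sigma_K(\Gamma)\ge\sigma_{K+1}(\Theta)\ge c_\theta\sqrt q$. Let
$f=q^{-1}\ell_i(\cdot\,;\theta)$. On the unit ball about $u_i^0$ all predictors
are $O(\sqrt{\log n})$, so $-\nabla^2f\succeq\Lambda^{-C}I$ there. By
\eqref{env} and Lemma~\ref{noise}(ii),
\[
 \nabla f(u_i^0)=\frac1q\sum_j\ell_{ij}'(z_i^\T\theta_j)\gamma_j
 =t_i+\tO(m^{-1/2})=\tO(m^{-1/2}).
\]
Now (T3) shows that $u_i^\star(\theta)$ exists and equals
$u_i^0+\tO(m^{-1/2})$. Thus
$\|u_i^\star(\theta)\|\le C_1\sqrt{\log n}+o(1)$, which gives the third
constraint. \qed

\subsection{Proof of Lemma~\ref{post}}

Let $g(u)=\ell_i(u_i^\star;\theta)-\ell_i(u;\theta)$. This function is convex
and nonnegative, and $\nabla g(u_i^\star)=0$. On the unit ball about
$u_i^\star$, all predictors are $O(\sqrt{\log n})$ and $\pi\ge n^{-C}$. Also
$\sigma_K(\Gamma)\ge c_\theta\sqrt q$. Hence there is $L=\Lambda^C$ such that
\begin{equation}\label{curv}
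 (q/L)\,I\preceq\nabla^2g\preceq qL\,I\qquad\text{on that ball.}
\end{equation}

(i) We have $g\le1/2$ within distance $(qL)^{-1/2}$ of $u_i^\star$. Therefore
$n^{-C}\le\int e^{-g}\pi\le1$.

(ii) Let $\cB_i$ have radius $\Lambda\sqrt{L/q}$. By \eqref{curv},
$g\ge\Lambda^2/2$ on its boundary, and by convexity the same holds outside it.
There the posterior density is at most $n^Ce^{-\Lambda^2/2}\pi\le\pi/q$. The
moment bounds follow by integrating separately over $\cB_i$, where
$e^{a\|u\|}=\tO(1)$, and over its complement.

(iii) Let $h=\E_{\Pi_i}u-u_i^\star$. Taylor's theorem and (ii) give
\begin{equation}\label{taylor}
 \E_{\Pi_i}f=f(u_i^\star)+Df(u_i^\star)\,h+\tO(1/q),
\end{equation}
so it suffices to show that $h=\tO(1/q)$. The identity
$\int\nabla(e^{-g}\pi)=0$ says that
$\E_{\Pi_i}\nabla g=-\E_{\Pi_i}u$, which is $\tO(1)$. By \eqref{env}, we may
apply \eqref{taylor} to $f=q^{-1}\nabla g$. This yields
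$q^{-1}\nabla^2g(u_i^\star)h=\tO(1/q)$, and \eqref{curv} finishes the proof.
\qed

\subsection{Proof of Lemma~\ref{foc}}

In Steps 1--4, $\Pi_i$ is the posterior at the unrotated estimator
$\hat\theta$, and $u_i^\star=u_i^\star(\hat\theta)$.

\medskip\noindent\emph{Step 1: the predictors are accurate in mean square.}
By Lemma~\ref{local}, $\theta^0\in\Xi$. Hence Lemma~\ref{post}(i) gives
\[
 \sum_i\ell_i(u_i^\star;\hat\theta)\ \ge\ -\cL(\hat\theta)\ \ge\ -\cL(\theta^0)
 \ \ge\ \sum_i\ell_i(u_i^0;\theta^0)-Cn\log n .
\]
Let $N$ be the matrix with entries
$N_{ij}=\hat\theta_j^\T z(u_i^\star)-\eta_{ij}^*$. Its rank is at most $2K+2$.
The fitted and true predictors are $O(\sqrt{\log n})$, so Taylor's theorem
turns the last display into
\[
 \Lambda^{-C}\|N\|_\F^2\le\tr(\bE^\T N)+Cn\log n
 \le\sqrt{2K+2}\,\|\bE\|\,\|N\|_\F+Cn\log n .
\]
By Lemma~\ref{noise}(i), $\|N\|_\F^2=\tO(n+q)$. That is,
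$(nq)^{-1}\|N\|_\F^2=\tO(1/m)$.

\medskip\noindent\emph{Step 2: standardize the latent coordinates.}
Write $\langle\cdot\rangle$ for expectation when $i$ is uniform on
$\{1,\dots,n\}$ and $u\sim\Pi_i$. Let
$\Gamma^+=(\Gamma^{0\T}\Gamma^0)^{-1}\Gamma^{0\T}$, which has norm
$O(q^{-1/2})$. The affine map
\[
 T(u)=\Gamma^+(\hat\beta-\beta^0+\hat\Gamma u)
\]
has bounded coefficients, and
$T(u_i^\star)-u_i^0=\Gamma^+(N_{i1},\dots,N_{iq})^\T$. Step~1 and
Lemma~\ref{post}(ii) therefore give
$\langle\|T(u)-u_i^0\|^2\rangle=\tO(1/m)$.

Under $\langle\cdot\rangle$, the vector $u_i^0$ has mean zero and identity
covariance. By the Cauchy--Schwarz inequality, $T(u)$ has mean
$\mu_T=\tO(m^{-1/2})$ and covariance $S_T=I+\tO(m^{-1/2})$. Define
\[
 W(u)=S_T^{-1/2}\{T(u)-\mu_T\},\qquad \tilde z=z(W(u)).
\]
The map $W$ is affine with bounded coefficients, and
\begin{equation}\label{white}
 \langle\tilde z\tilde z^\T\rangle=I,\qquad
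 \langle\|W(u)-u_i^0\|^2\rangle=\tO(1/m).
\end{equation}
Let $R$ be the linear part of $W$, and let $\mu$ and $S$ be the mean and
covariance of $u$ under $\langle\cdot\rangle$. Then $RSR^\T=I$. In particular,
$R$ is invertible and $\log|\det R|=-\frac12\log\det S$.

\medskip\noindent\emph{Step 3: refit each item.}
For $\vartheta\in\R^{K+1}$, put
$F_j(\vartheta)=\langle\ell_{ij}(\vartheta^\T\tilde z)\rangle$. This function is
concave. It is finite and may be differentiated under the integral, by
\eqref{env} and the Gaussian tails of $\Pi_i$. By \eqref{env} and the mean
value theorem, for some constant $a$,
\[
 \ell_{ij}'(\theta_j^{0\T}\tilde z)\,\tilde z-e_{ij}z_i
 =\tO\big(e^{a\|u\|}\,\|W(u)-u_i^0\|\big).
\]
The Cauchy--Schwarz inequality, Lemma~\ref{post}(ii) and \eqref{white} now give
\[
 \nabla F_j(\theta_j^0)=s_j+\tO(m^{-1/2})=\tO(m^{-1/2}).
\]
If $\|\vartheta-\theta_j^0\|\le1$ and $u\in\cB_i$, then
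$|\vartheta^\T\tilde z|=O(\sqrt{\log n})$. By Lemma~\ref{post}(ii), the event
$u\notin\cB_i$ contributes $O(1/q)$ to $\langle\tilde z\tilde z^\T\rangle=I$.
Hence, for such $\vartheta$,
\[
 -\nabla^2F_j(\vartheta)\succeq
 \Lambda^{-C}\big\langle\tilde z\tilde z^\T1\{u\in\cB_i\}\big\rangle
 \succeq\tfrac12\Lambda^{-C}I .
\]
By (T3), $F_j$ has a unique maximizer $\theta_j'$, and
$\max_j\|\theta_j'-\theta_j^0\|=\tO(m^{-1/2})$. Lemma~\ref{local} shows that
$\theta'\in\Xi$.

\medskip\noindent\emph{Step 4: the refit is a rotation of $\hat\theta$.}
Since $W$ is invertible, there is a unique $\theta_j^W$ with
$\theta_j^{W\T}\tilde z=\hat\theta_j^\T z(u)$ for all $u$. Changing variables by
$W$ in the integral $\cI_i(\theta')$ gives
\[
 \frac{\cI_i(\theta')}{\cI_i(\hat\theta)}
 =\E_{\Pi_i}\bigg[e^{\ell_i(W(u);\theta')-\ell_i(u;\hat\theta)}\,
 \frac{\pi(W(u))\,|\det R|}{\pi(u)}\bigg].
\]
Take logarithms, apply Jensen's inequality, and average over $i$. Since
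$\langle\|W(u)\|^2\rangle=K$ and $\langle\|u\|^2\rangle=\|\mu\|^2+\tr S$, we get
\begin{equation}\label{key}
 \frac{\cL(\hat\theta)-\cL(\theta')}n\ \ge\
 \sum_j\big\{F_j(\theta_j')-F_j(\theta_j^W)\big\}
 +\frac12\|\mu\|^2+\frac12\big(\tr S-\log\det S-K\big).
\end{equation}
The left side is at most zero, because $\theta'\in\Xi$. Every term on the right
is nonnegative: the first ones by the definition of $\theta_j'$, and the last
because $x-\log x-1\ge0$, with equality only at $x=1$. So all the terms vanish,
and
\[
 \theta_j'=\theta_j^W,\qquad \mu=0,\qquad S=I .
\]
It follows that $W(u)=Ru$ with $R$ orthogonal, and that
$\theta_j'=(\hat\beta_j,(R\hat\gamma_j)^\T)^\T$.

\medskip\noindent\emph{Step 5: align.}
Rotating all the $\gamma_j$ by an orthogonal matrix replaces each posterior by
its image under that matrix. Thus $\nabla F_j(\theta_j')=0$ and
$\langle\tilde z\tilde z^\T\rangle=I$ are the identities \eqref{eq:foc} at
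$\theta'$, and these identities hold at every rotation of $\theta'$. Finally,
$\hat Q^0R^\T$ minimizes $\|\Gamma'Q^\T-\Gamma^0\|_\F$, so it equals
$I+\tO(m^{-1/2})$ by (T4) and Step~3. Hence
$\hat\theta_j^Q-\theta_j^0=\tO(m^{-1/2})$. \qed

\section{Proofs of the Main Results}

\subsection{Proof of Proposition~\ref{expand}}

By Lemmas~\ref{foc} and~\ref{local}, $\hat\theta^Q\in\Xi$, and both
$\hat\theta_j^Q-\theta_j^0$ and $\hat u_i^\star-u_i^0$ are $\tO(m^{-1/2})$. By
Lemma~\ref{noise}(ii), so are $\xi_j$ and $\zeta_i$. Define the remainders
\[
 \delta_j=\hat\theta_j^Q-\theta_j^0-\xi_j,\qquad
 d_i=\hat u_i^\star-u_i^0-\zeta_i .
\]
Let $\Delta$, $D$ and $Z$ be the matrices with rows $\delta_j^\T$, $d_i^\T$ and
$z_i^\T$. Put $M=Z\Delta^\T+D\Gamma^{0\T}$, whose entries are
$M_{ij}=z_i^\T\delta_j+\gamma_j^{0\T}d_i$, and set
\[
 \rho^2=\frac{\|\Delta\|_\F^2}q+\frac{\|D\|_\F^2}n,\qquad
 \nu^2=\frac{\|M\|_\F^2}{nq}.
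\]
We know that $\rho=\tO(m^{-1/2})$. We first improve this to $\tO(1/m)$.

\medskip\noindent\emph{Step 1: linearize.}
Write $\hat z_i=z(\hat u_i^\star)$. Lemma~\ref{post}(iii) applied to
\eqref{eq:foc}, and the definition of $\hat u_i^\star$, give
\begin{equation}\label{modes}
 \frac1n\sum_i\ell_{ij}'(\hat\eta_{ij})\hat z_i=\tO(1/q),\qquad
 \frac1q\sum_j\ell_{ij}'(\hat\eta_{ij})\hat\gamma_j^Q=0,\qquad
 \frac1n\sum_i\hat z_i\hat z_i^\T=I+\tO(1/q).
\end{equation}
By Taylor's theorem and \eqref{env},
\begin{align*}
 \ell_{ij}'(\hat\eta_{ij})\hat z_i
 &=e_{ij}z_i-w_{ij}z_iz_i^\T(\xi_j+\delta_j)+Y_{ij}(\zeta_i+d_i)+\tO(1/m),\\
 \ell_{ij}'(\hat\eta_{ij})\hat\gamma_j^Q
 &=e_{ij}\gamma_j^0-w_{ij}\gamma_j^0\gamma_j^{0\T}(\zeta_i+d_i)
  +Y_{ij}^\T(\xi_j+\delta_j)+\tO(1/m).
\end{align*}
Average the first line over $i$ and the second over $j$.
Lemma~\ref{noise}(ii) gives $H_j\xi_j=s_j+\tO(1/m)$ and
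$G_i\zeta_i=t_i+\tO(1/m)$. Lemma~\ref{noise}(iii) removes the averages of
$Y_{ij}\zeta_i$ and $Y_{ij}^\T\xi_j$. What remains is
\begin{equation}\label{lin}
 H_j\delta_j-\frac1n\sum_iY_{ij}d_i=\tO(1/m),\qquad
 G_id_i-\frac1q\sum_jY_{ij}^\T\delta_j=\tO(1/m).
\end{equation}

\medskip\noindent\emph{Step 2: bound $\nu$ in terms of $\rho$.}
Multiply the equations in \eqref{lin} by $\delta_j^\T/q$ and $d_i^\T/n$,
respectively, and add them all. Inserting the definition of $Y_{ij}$ gives
\[
 \frac1{nq}\sum_{i,j}w_{ij}M_{ij}^2
 =\frac2{nq}\tr(D^\T\bE\,\Delta J)+\tO(\rho/m).
\]
The first term on the right is at most
$\|\bE\|\rho^2/\sqrt{nq}=\tO(\rho^2/\sqrt m)=\tO(\rho/m)$. Since
$w_{ij}\ge\Lambda^{-C}$,
\begin{equation}\label{energy}
 \nu^2=\tO(\rho/m).
\end{equation}

\medskip\noindent\emph{Step 3: bound $\rho$ in terms of $\nu$.}
Let $\Omega=n^{-1}D^\T Z=(\omega,\Omega_1)$, where $\omega=n^{-1}\sum_id_i$ and
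$\Omega_1=n^{-1}\sum_id_iu_i^{0\T}$. Since $Z^\T Z=nI$, we can write
$D=Z\Omega^\T+D_\perp$ with $Z^\T D_\perp=0$. Then
$M=Z(\Delta+\Gamma^0\Omega)^\T+D_\perp\Gamma^{0\T}$ is an orthogonal
decomposition, so
\begin{equation}\label{pyth}
 \nu^2=\frac{\|\Delta+\Gamma^0\Omega\|_\F^2}q
 +\frac{\|D_\perp\Gamma^{0\T}\|_\F^2}{nq},
 \qquad\text{and hence}\qquad \rho\le C(\nu+\|\Omega\|_\F).
\end{equation}

It remains to bound $\Omega$. Put $P=q^{-1}\Gamma^{0\T}\Delta J$. We claim that
\begin{equation}\label{gauge}
 \omega=\tO(1/m),\qquad \Omega_1+\Omega_1^\T=\tO(1/m),\qquad P-P^\T=\tO(1/m).
\end{equation}
For the first two bounds, insert $\hat z_i=z_i+J(\zeta_i+d_i)$ in the last
equation of \eqref{modes}. The quadratic term is $\tO(1/m)$, and so is
$n^{-1}\sum_iz_i\zeta_i^\T$ by Lemma~\ref{noise}(iii). For the third bound,
(T4) shows that $\sum_j\gamma_j^0(\xi_j+\delta_j)^\T J
=\Gamma^{0\T}(\hat\Gamma^Q-\Gamma^0)$ is symmetric, and
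$q^{-1}\sum_j\gamma_j^0\xi_j^\T=\tO(1/m)$ by Lemma~\ref{noise}(iii).

By \eqref{pyth},
$P+\Sigma\Omega_1=q^{-1}\Gamma^{0\T}(\Delta+\Gamma^0\Omega)J=O(\nu)$. Subtract
the transpose and use \eqref{gauge} to obtain
\[
 \Sigma\Omega_1+\Omega_1\Sigma=\tO(\nu+1/m).
\]
Now (T5) gives $\Omega_1=\tO(\nu+1/m)$. By \eqref{pyth} and \eqref{gauge},
$\rho=\tO(\nu+1/m)$.

\medskip\noindent\emph{Step 4: conclude.}
Steps 2 and 3 give $\rho^2=\tO(\rho/m+1/m^2)$, so $\rho=\tO(1/m)$. The matrices
$Y_{ij}$, $H_j^{-1}$ and $G_i^{-1}$ are $\tO(1)$. Therefore \eqref{lin} and the
Cauchy--Schwarz inequality show that every $\delta_j$ and every $d_i$ is
$\tO(\rho+1/m)=\tO(1/m)$. \qed

\subsection{Proof of Theorem~\ref{thm1}}

We have $\bar H_j\succeq b_nI$, and the sub-exponential norm of $e_{ij}$ is at
most $\sqrt{C_0B_n}$. Since $\sum_i\|z_i\|^2=n(K+1)$, it follows that
$\E\|\xi_j\|^2\le C\kappa_n^2/n$. Applying (T1) with $x=2\log q$ to each
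coordinate of each $s_j$, and using $\max_i\|z_i\|=O(\sqrt{\log n})$, we get
\[
 \max_j\|\xi_j\|
 =O_p\Big(\kappa_n\sqrt{\frac{\log q}n}+\kappa_n\frac{\sqrt{\log n}\,\log q}n\Big)
 =O_p\Big(\kappa_n\sqrt{\frac{\log q}n}\Big).
\]
These bounds and Proposition~\ref{expand} are uniform over $\cG$, so they hold
under the joint law. Under that law, $\bar\mu$ and $\bar\Sigma-I$ are
$O_p(n^{-1/2})$, and so is $\max_j\|\theta_j^0-\theta_j^*\|$. Also,
$\tO(1/m)=o(n^{-1/2}+\varepsilon_{nq}/q)$. Since $\kappa_n\ge1$,
Proposition~\ref{expand} gives both asserted rates with $\hat Q^0$ in place of
$\hat Q^*$.

Finally, $\hat Q^*\hat Q^{0\T}$ minimizes
$\|\hat\Gamma^QQ^\T-\Gamma^*\|_\F$. By (T4) and the first rate,
$\|\hat Q^*-\hat Q^0\|=O_p(\kappa_n/\sqrt n+\varepsilon_{nq}/q)$. The
$\hat\gamma_j$ are bounded, so changing the rotation preserves both rates. \qed

\subsection{Proof of Theorem~\ref{thm2}}

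We first check that the scores are not degenerate. Since $p_j(\cdot\mid\eta)$
is a density for every $\eta$,
\[
 1=\E\exp\{\ell_{ij}(\eta_{ij}^*+h)-\ell_{ij}(\eta_{ij}^*)\}
  =\E\exp\{he_{ij}-h^2w_{ij}/2+O(|h|^3)\}\qquad(h\to0).
\]
Here the remainder has a nonrandom bound, $w_{ij}$ is bounded, and $e_{ij}$ is
sub-exponential. Comparing the coefficients of $h^2$ gives the information
identity $\E e_{ij}^2=\E w_{ij}$. Thus $\E e_{ij}^2\ge\Lambda^{-C}$.

Let $\bar\Phi_j=n^{-1}\bar H_j^{-1}(\E V_j)\bar H_j^{-1}$, the covariance of
$\xi_j$. Both $n\bar\Phi_j$ and its inverse are $\tO(1)$. The vector
$\bar\Phi_j^{-1/2}\xi_j$ has identity covariance. It is a sum of $n$
independent centered vectors whose third absolute moments sum to
$\tO(n^{-1/2})$, so it converges in law to $N(0,I)$ by Lyapunov's theorem. By
Proposition~\ref{expand}, on $\cE$,
\[
 \bar\Phi_j^{-1/2}(\hat\theta_j^Q-\theta_j^0-\xi_j)=\tO(\sqrt n/m),
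\]
which tends to zero because $\sqrt n\,\varepsilon_{nq}/q\to0$. This proves the
limit law with normalization $\bar\Phi_j$.

With probability tending to one, $H_j-\bar H_j$ and $V_j-\E V_j$ are
$\tO(n^{-1/2})$, by Lemma~\ref{noise}(ii) and Chebyshev's inequality. By
\eqref{env}, substituting $\hat u_i^\star$ and $\hat\eta_{ij}$ changes $H_j$ and
$V_j$ by $\tO(m^{-1/2})$. Hence, for $\Phi=\Phi_j^*$ and for $\Phi=\hat\Phi_j$,
\[
 n\Phi=n\bar\Phi_j+\tO(m^{-1/2}).
\]
By (T5), $(n\Phi)^{1/2}=(n\bar\Phi_j)^{1/2}+\tO(m^{-1/2})$, so
$\bar\Phi_j^{-1/2}\Phi^{1/2}\overset p\to I$ for both choices. This gives the
consistency of $\hat\Phi_j$, and Slutsky's theorem gives both limit laws. \qed

\subsection{Proof of Corollary~\ref{cor1}}

Apply (T3) to $q^{-1}\{\ell_i(u;\hat\theta^Q)-\|u\|^2/2\}$ at
$x_0=\hat u_i^\star$. The gradient there is $-\hat u_i^\star/q$, and
\eqref{curv} bounds the curvature, so $\hat u_i-\hat u_i^\star=\tO(1/q)$. By
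Proposition~\ref{expand}, both estimators equal $u_i^0+\zeta_i+\tO(1/m)$.

Now repeat the proof of Theorem~\ref{thm2} with $(\zeta_i,G_i,\gamma_j^0,q)$ in
place of $(\xi_j,H_j,z_i,n)$. The normalized remainder is at most
$\Lambda^{C_*}\sqrt q/m$ for a constant $C_*$, and this tends to zero under the
stated condition. The number $C_\eta$ enters none of the $\tO$ bounds, so $C_*$
does not depend on it. \qed

\subsection{Proof of Corollary~\ref{cor2}}

Work on $\cE$. By Lemma~\ref{post}(ii) and Chebyshev's inequality, there is a
ball with center $\hat u_i^\star$ and radius $\tO(q^{-1/2})$ to which both
$\hat p_i$ and $N(\hat u_i^\star,(qG_i)^{-1})$ give mass $1-o(1)$. On this ball,
\[
 -\nabla^2\ell_i(u;\hat\theta^Q)=q\{G_i+\tO(m^{-1/2})\},\qquad
 \log\pi(u)=\log\pi(\hat u_i^\star)+\tO(q^{-1/2}).
\]
Since $\nabla\ell_i(\hat u_i^\star;\hat\theta^Q)=0$, Taylor's theorem shows that
the log-ratio of the two densities on the ball is a constant plus
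$\tO(m^{-1/2})$. Both masses tend to one, so this constant tends to zero. The
$L^1$ distance therefore tends to zero. \qed

\end{document}
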